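# Nonradial solutions of $-\Delta u+A|x|^{-\alpha}u=|u|^{p-2}u$: the exact existence range, a sharp Liouville theorem, and infinite multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(\alpha,p)$ for which this equation has a nonzero finite-energy solution in $\mathbb R^N$, with no symmetry or sign assumption. For $\alpha<2$ we prove a sharp Liouville theorem for positive solutions, with no condition at infinity. On an open part of the existence region, in every dimension $N\ge3$, we construct infinitely many nonradial positive solutions.

## 1. Introduction

Let $N\ge3$, $A,\alpha>0$ and $p>2$. We study real classical solutions of
$$-\Delta u+A|x|^{-\alpha}u=|u|^{p-2}u\qquad\text{in }\mathbb R^N\setminus\{0\}.\tag{1}$$
Put $V=|x|^{-\alpha}$ and $H^1_\alpha=\dot H^1(\mathbb R^N)\cap L^2(V\,dx)$. A solution has *finite energy* if it lies in $H^1_\alpha\cap L^p$. The relevant exponents are
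$$2^*=\frac{2N}{N-2},\qquad 2_\alpha=\frac{2N}{N-\alpha},\qquad 2^*_\alpha=2\,\frac{2N-2+\alpha}{2N-2-\alpha}.$$
We encode them by
$$q=\frac{2p}{p-2},\qquad D=\frac{2N-\alpha q}{2-\alpha}\quad(\alpha\ne2).$$
The values $D=0,1,N$ correspond to $p=2_\alpha,\,2^*_\alpha,\,2^*$. The exponent $p$ is Sobolev subcritical in dimension $k$ exactly when $k<q$.

### Previous results

- For $\alpha=2$, positive finite-energy solutions exist exactly when $p=2^*$. There are nonradial ones if $N\ge4$ and $A$ is large (Terracini [18]).
- For $\alpha\neq2$, there are none unless $0<D<N$ (Terracini [18], Conti–Crotti–Pardo [7], Badiale–Rolando [3]).
- A positive radial finite-energy solution exists if $1<D<N$ (Su–Wang–Willem [17], extending [7, 3]).
- There is no positive *radial* finite-energy solution if $0<D\le1$. This is due to Badiale–Guida–Rolando [2] for $\alpha<2$ and to Catrina [5] for $\alpha>2$.

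Catrina [5] wrote: "Two questions still remain: whether one can find non-radial solutions in the case when radial solutions do not exist, or in the case when radial solutions exist."

Rolando [16] found finitely many nonradial solutions for $N\ge4$, large $A$ and double-power nonlinearities. His theorems exclude pure powers, for which $A$ can be scaled out when $\alpha\ne2$. Cowan and Moameni [8] obtained nonradial solutions of the Dirichlet problem in a ball. To my knowledge, both questions have remained open for (1) with $\alpha\ne2$.

### New results

The first theorem answers the first question and completes the existence problem. It also covers sign-changing solutions.

**Theorem 1.** *Equation (1) has a nonzero finite-energy solution if and only if either $(\alpha,p)=(2,2^*)$, or $\alpha\ne2$ and $1<D<N$.*

For $\alpha<2$, the threshold $2^*_\alpha$ is in fact a Liouville exponent.

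**Theorem 2.** *Let $0<\alpha<2$. Equation (1) has a positive solution in $H^1_{\rm loc}(\mathbb R^N)$ if and only if $p>2^*_\alpha$.*

The third theorem gives a positive answer to the second question.

**Theorem 3.** *Let $d$ be an integer with $2\le d\le N-1$ and $d<q$. There is $\delta=\delta(d,p)\in(0,1]$, with $\delta=1$ if $d+1<q$, with the following property. If $\alpha\ne2$ and $d<D<d+\delta$, then for every large integer $m$ equation (1) has a nonradial positive finite-energy solution $U_m$, and*
$$C^{-1}m^{D-d}\le\int_{\mathbb R^N}U_m^p\le Cm^{D-d}.$$

In particular, for every $N\ge3$ and $A>0$, there are infinitely many noncongruent positive solutions in each of these cases:

- $0<\alpha<2$ and $2+\frac{2\alpha}{N-2}<p<2^*$, except possibly for the $N-3$ values of $p$ at which $D$ is an integer;
- $\alpha>2$, $D>2$, $D\notin\mathbb Z$ and $\lceil D\rceil<q$;
- any $p\ne2^*$, however large, and $\alpha$ in a nonempty open interval depending on $N$ and $p$.

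Theorem 3 does not cover the whole existence region. The second question remains open for $1<D\le2$, for integer $D$, and, when $\alpha>2$, for part of the range $\lceil D\rceil\ge q$.

### Methods

Theorems 1 and 2 rest on a monotonicity formula. It uses the weight $|x|^{\alpha p/(p-2)}$ of the radial argument in [2]. A second differential inequality replaces the ODE asymptotics used there. This also handles supercritical $p$, where we have no pointwise bounds.

For Theorem 3, Pohozaev's identity forces the ratio of the Dirichlet integral to the energy to equal $D$. A solution concentrating uniformly along a manifold of codimension $d$ has ratio close to $d$. Dancer's periodic solutions [9] interpolate between the ratios $d$ and $d+1$. We wrap such a solution around a large manifold and select its period by a fixed point index argument. No uniqueness or nondegeneracy of the nonconstant periodic profiles is needed.

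Using the order of symmetry as the large parameter follows Wei–Yan [19]. The truncation is in the spirit of del Pino–Felmer [10], and multipliers are removed by Pohozaev identities as in [14].

## 2. A monotonicity formula and the proof of Theorem 1

Let $\alpha\ne2$. If $u$ solves $-\varepsilon^2\Delta u+Vu=|u|^{p-2}u$, then
$$U(x)=(AR^{-\alpha})^{1/(p-2)}u(x/R),\qquad R^{\alpha-2}=A\varepsilon^2,\tag{2}$$
solves (1), and conversely. We therefore take $A=1$ when $\alpha\neq2$.

**Lemma 4 (Pohozaev identity).** *Let $x'$ and $\nabla'$ be the components of $x$ and $\nabla$ in a $k$-dimensional subspace. Let $K\in C^1(\mathbb R^N)$, with $K$ and $x'\cdot\nabla K$ bounded. Let $u$ be a finite-energy solution of $-\varepsilon^2\Delta u+Vu=K|u|^{p-2}u$, and put*
$$E=\frac1q\int(\varepsilon^2|\nabla u|^2+Vu^2).$$
*Then*
$$\frac1p\int(x'\cdot\nabla K)|u|^p=kE-\varepsilon^2\int|\nabla'u|^2-\frac\alpha2\int\frac{|x'|^2}{|x|^2}Vu^2.\tag{3}$$

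*Proof.* Multiply by $\zeta u$ and by $\zeta\,x'\cdot\nabla u$, and integrate by parts. Here $\zeta\in C_c^\infty(\mathbb R^N\setminus\{0\})$ are cutoffs tending to $1$ with $|\nabla\zeta|\le C/|x|$. The cutoff errors vanish by finite energy and Hardy's inequality. The first identity gives $\int K|u|^p=qE$. Substituting it into the second gives (3). ∎

Take $K$ constant, $k=N$ and $u\ne0$. For $\alpha=2$ we get $q=N$, that is, $p=2^*$. For $\alpha\ne2$ we get
$$\varepsilon^2\int|\nabla u|^2=DE,\qquad \frac\alpha2\int Vu^2=(N-D)E,\tag{4}$$
so $0<D<N$. By the definitions of $E$ and $D$, the two equalities in (4) are equivalent for any function in $H^1_\alpha$.

Now assume $\alpha\ne2$ and $0\le D\le1$. Set
$$\tau=1-\frac\alpha2,\qquad \beta=\frac{\alpha q}2=N-\tau D,\qquad \Lambda=\frac{(N-2)^2-\tau^2D^2}{4}.$$
Then $\Lambda>0$. Indeed, if $\alpha<2$, then $0\le\tau D<1\le N-2$. If $\alpha>2$, then $\beta>\alpha$ gives $N-2>|\tau|(2-D)\ge|\tau|D$.

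For any solution $u$ of (1), write
$$u(r\omega)=r^{1-\beta/2}v(s,\omega),\qquad s=\log r,\quad t=\tau s,\quad \omega\in\mathbb S=\mathbb S^{N-1}.$$
The equation becomes
$$v_{ss}+\tau Dv_s+\Delta_\omega v-\Lambda v-e^{2t}v+e^{pt}|v|^{p-2}v=0.\tag{5}$$
Define
$$P(t)=\int_{\mathbb S}\Big[(v_s+\tau v)^2-|\nabla_\omega v|^2-\big(\Lambda+(1-D)\tau^2\big)v^2-e^{2t}v^2+\tfrac2pe^{pt}|v|^p\Big]d\omega .$$
Since $e^{Dt}=r^{N-\beta}$, we have
$$e^{Dt}|P(t)|\le Cr^N\int_{\mathbb S}\big(|\nabla u|^2+r^{-2}u^2+Vu^2+|u|^p\big)\,d\omega.\tag{6}$$

**Lemma 5.** *The function $P$ is nondecreasing, with*
$$\frac{dP}{dt}=2\int_{\mathbb S}\big[(1-D)v_s^2+|\nabla_\omega v|^2+\Lambda v^2\big]d\omega.\tag{7}$$
*If $\int_{-\infty}^0e^{Dt}|P|\,dt<\infty$, then $P\ge0$ on $\mathbb R$.*

*Proof.* By (5),
$$\partial_s\Big[(v_s+\tau v)^2-e^{2t}v^2+\tfrac2pe^{pt}|v|^p\Big]=2(v_s+\tau v)\big[\tau(1-D)v_s-\Delta_\omega v+\Lambda v\big].$$
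The integral of the right side over $\mathbb S$ is
$$\frac d{ds}\int_{\mathbb S}\big[|\nabla_\omega v|^2+(\Lambda+(1-D)\tau^2)v^2\big]+2\tau\int_{\mathbb S}\big[(1-D)v_s^2+|\nabla_\omega v|^2+\Lambda v^2\big].$$
This proves (7). Completing a square gives
$$\begin{aligned}\frac{dP}{dt}+DP=\int_{\mathbb S}\Big[&(1-D)v_s^2+(v_s+D\tau v)^2+(2-D)|\nabla_\omega v|^2\\&+\big((2-D)\Lambda-De^{2t}\big)v^2+\tfrac{2D}pe^{pt}|v|^p\Big]d\omega.\end{aligned}$$
So $e^{Dt}P$ is nondecreasing on the half-line $\{e^{2t}\le\Lambda\}$. If it were negative at a point of this half-line, it could not be integrable at $-\infty$. Hence $P\ge0$ there, and then everywhere by (7). ∎

**Proof of Theorem 1.** Existence is due to [17, 18]. By Lemma 4, it remains to exclude $0<D\le1$. For a finite-energy solution, (6) and Hardy's inequality give $\int_{\mathbb R}e^{Dt}|P|\,dt<\infty$. By Lemma 5, $P$ is nonnegative and nondecreasing. Integrability at $+\infty$ forces $P\equiv0$. Since $\Lambda>0$, (7) gives $v\equiv0$. ∎

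## 3. Proof of Theorem 2

We use the following standard consequence of the Gidas–Spruck Liouville theorem [12] and the doubling argument of Poláčik–Quittner–Souplet [15].

**(U)** *If $k<q$, $|c(y)|\le c_0$, and $U\ge0$ solves $-\Delta U+cU=U^{p-1}$ in $B_2\subset\mathbb R^k$, then $U+|\nabla U|\le C(k,p,c_0)$ in $B_1$.*

**Nonexistence.** Let $p\le2^*_\alpha$, so that $D\le1$ and $N<q$. Suppose that $u\in H^1_{\rm loc}(\mathbb R^N)$ is a positive solution. Put $\gamma=\alpha/(p-2)$, so $\beta=p\gamma=2\gamma+\alpha$. For large $r=|x|$, the function
$$U_x(y)=r^\gamma u(x+r^{\alpha/2}y)$$
solves $-\Delta U+|x/r+r^{-\tau}y|^{-\alpha}U=U^{p-1}$. By (U),
$$|\nabla u|^2+Vu^2+u^p\le Cr^{-\beta}\qquad\text{for large }r.\tag{8}$$
If $D<0$, then $\beta>N$ and $u$ has finite energy, contradicting (4).

Let $0\le D\le1$. By (6) and the Hardy and Sobolev inequalities in $B_1$, Lemma 5 applies. Thus $P$ is nonnegative and strictly increasing. By (8) it is bounded. So $P(+\infty)>0$, and (7) gives
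$$\int_{|x|>1}g\,\frac{dx}{|x|^N}<\infty,\qquad g:=|\nabla_\omega v|^2=r^\beta\big(|\nabla u|^2-u_r^2\big).\tag{9}$$
Since $v=O(r^{-\tau})$ by (8), we also have, as $t\to+\infty$,
$$P(t)\le\int_{\mathbb S}\mathcal H(r\omega)\,d\omega+o(1),\qquad \mathcal H:=r^\beta\big(u_r^2-Vu^2+\tfrac2pu^p\big).\tag{10}$$

We claim that for each $\eta>0$ there are $L$ and $C_\eta$ such that, for all large $|x|$,
$$\mathcal H(x)\le\eta+\frac{C_\eta}{|B_x|}\int_{B_x}g,\qquad B_x=B(x,L|x|^{\alpha/2}).\tag{11}$$
Suppose not. Since $\mathcal H$ is bounded at infinity, there are points $x_j$ with $|x_j|^\tau\ge j^2$ and $\mathcal H(x_j)>\eta$, such that the mean of $g$ over $B(x_j,j|x_j|^{\alpha/2})$ is $O(j^{-N-1})$. Along a subsequence, $x_j/|x_j|\to e$ and $U_{x_j}\to U$ in $C^1_{\rm loc}$, where $U\ge0$ is an entire solution of $-\Delta U+U=U^{p-1}$.

The bound on $g$ shows that $U$ depends only on $y\cdot e$. Its first integral $U'^2-U^2+\frac2p|U|^p$ is at least $\eta$. A positive level set of this first integral is a periodic orbit on which $U$ changes sign. This contradiction proves (11).

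Integrate (11) against $|x|^{-N}dx$. For large $|x|$, all points of $B_x$ have modulus comparable to $|x|$. By Fubini's theorem and (9), the last term therefore has finite integral near infinity. Averaging (10) over long $t$-intervals gives $P(+\infty)\le|\mathbb S|\eta$. As $\eta$ is arbitrary, this is a contradiction.

**Existence.** For $2^*_\alpha<p<2^*$, use [17]. For $p\ge2^*$, solve
$$u(r)=1+\int_0^r\sigma^{1-N}\int_0^\sigma\rho^{N-1}\big(\rho^{-\alpha}u-u^{p-1}\big)\,d\rho\,d\sigma$$
near $0$ by contraction. Then $u'=O(r^{1-\alpha})$, so $u$ is in $H^1$ near the origin. While $u$ is positive, $\Delta u\le Vu$ prevents blow-up. If $u$ had a first zero $R$, Pohozaev's identity in $B_R$ would give
$$\frac{N-q}q\int_{B_R}u^p+\tau\int_{B_R}Vu^2=-\frac R2\int_{\partial B_R}|\nabla u|^2.$$
This is impossible because $q\le N$ and $\tau>0$. So $u$ is global and positive. ∎

## 4. Periodic profiles

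Fix $2\le d<q$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Sigma=\mathbb R^d\times\mathbb T$, with coordinates $(\xi,\theta)$. For $\kappa>0$ consider
$$L_\kappa w:=-\Delta_\xi w-\kappa^2w_{\theta\theta}+w=w^{p-1},\qquad w>0,\qquad w\to0\ \text{ as }|\xi|\to\infty.\tag{12}$$
We use two known facts.

- By moving planes, every solution of (12) is radial in $\xi$ about some point of $\mathbb R^d$, with negative radial derivative [9, 4].
- There is exactly one radial, $\theta$-independent solution $Q$. On $L^2(\mathbb R^d)$, the operator $L_+=-\Delta+1-(p-1)Q^{p-2}$ has exactly one negative eigenvalue $-\kappa_*^2$, and its kernel is spanned by the $\partial_iQ$ [13, 6].

Call $(\kappa,w)$ a *profile* if $w$ solves (12), is radial about $\xi=0$, is even in $\theta$, and is nonincreasing for $\theta\in[0,\pi]$. Then $w(0,0)=\max w\ge1$.

For nonzero $w\in H^1(\Sigma)$ put
$$E=\frac1q\int_\Sigma\big(|\nabla_\xi w|^2+\kappa^2w_\theta^2+w^2\big),\qquad F(\kappa,w)=\frac1E\int_\Sigma\big(|\nabla_\xi w|^2+\kappa^2w_\theta^2\big).$$
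Solutions of (12) decay exponentially. Testing with $w$ and $\xi_i\partial_iw$ gives
$$\int_\Sigma(\partial_iw)^2=E,\qquad F=d+\frac{\kappa^2}E\int_\Sigma w_\theta^2.\tag{13}$$
So a profile has $F\ge d$, with equality only for $w=Q$.

**Lemma 6.** *There is $\delta(d,p)\in(0,1]$, equal to $1$ if $d+1<q$, such that for $d<D<d+\delta$ one can choose $I=[\kappa_1,\kappa_2]$ and $r_0>0$ with these properties.*

(a) *$0<\kappa_1<\kappa_*<\kappa_2$ and $\kappa_*/\kappa_1\notin\mathbb N$.*

(b) *The set $\mathcal S$ of profiles with $\kappa\in I$ and $\|w-Q\|_\infty\le r_0$ is compact in the uniform norm, and $w\le Ce^{-|\xi|/2}$ on $\mathcal S$.*

(c) *If $(\kappa,w)\in\mathcal S$ and $F\le D$, then $\|w-Q\|_\infty<r_0$. If also $\kappa\in\partial I$, then $w=Q$.*

*Proof.* Where $w^{p-2}\le\frac12$, we have $(L_\kappa-\frac12)w\le0$, whereas $e^{-|\xi|/2}$ is a supersolution. So (b) follows from comparison and elliptic estimates once $w^{p-2}\le\frac12$ outside a fixed compact set.

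*Case $d+1<q$.* For any profile, $W(\xi,t)=w(\xi,\kappa t)$ solves $-\Delta W+W=W^{p-1}$ in $\mathbb R^{d+1}$. By (U), $W$ and $\nabla W$ are bounded independently of the profile. Choose $r_0$ larger than the resulting bound for $\|w-Q\|_\infty$.

Suppose a partial derivative of $W$ has a strict sign in a ball $B_R$. It solves the linearized equation, so the linearized quadratic form is nonnegative in $B_R$. As in [11], test this form with $W\zeta^{q/2}$, where $\zeta$ is a cutoff. This gives
$$(p-2)\int W^p\zeta^q\le\frac{q^2}4\int W^2\zeta^{q-2}|\nabla\zeta|^2.$$
Hölder's inequality yields $\int_{B_{R/2}}W^p\le CR^{d+1-q}$. Since $\nabla W$ is bounded, there is a fixed $R$ such that $W^{p-2}\le\frac12$ at the centre of every such ball. Now $\partial_1W<0$ for $\xi_1>0$, and $W$ is radial in $\xi$. Hence $w^{p-2}\le\frac12$ for $|\xi|\ge R$, and $w\le Ce^{-|\xi|/2}$ for all profiles.

Differentiating (12) in $\theta$ and using Wirtinger's inequality gives $\kappa^2\int w_\theta^2\le C\int w_\theta^2$. So $w=Q$ if $\kappa$ is large. This fixes $\kappa_2$.

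Now consider profiles with $w\ne Q$ and $T=\pi/\kappa\to\infty$. The strong maximum principle gives $W_t<0$ for $0<t<T$. Hence $W^{p-2}\le\frac12$ at $t=R$, and by monotonicity and symmetry for all $R\le t\le2T-R$. Compare $W$ with $C(e^{-t/2}+e^{(t-2T)/2})$ in this slab. Together with the decay in $\xi$, this gives
$$W+|\nabla W|\le Ce^{-(|\xi|+|t|)/4}\qquad\text{for }|t|\le T.$$
Along subsequences, $W$ converges to a nonzero $H^1$ solution in $\mathbb R^{d+1}$. By Pohozaev's identity, its ratio of Dirichlet integral to energy is $d+1$. Dominated convergence gives $F\to d+1>D$. So (c) holds for any sufficiently small $\kappa_1$ satisfying (a).

*Case $q\le d+1$.* Fix any $I$ satisfying (a), and $r_0$ with $(2r_0)^{p-2}\le\frac12$. Then (b) holds. By (a) and Fourier expansion in $\theta$,
$$\ker(L_+-\kappa^2\partial_\theta^2)=\operatorname{span}\{\partial_1Q,\dots,\partial_dQ\}\qquad\text{for }\kappa\in\partial I.\tag{14}$$
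Thus $Q$ is an isolated profile at these two values of $\kappa$. Otherwise, normalized differences would converge to a nonzero element of this kernel that is radial in $\xi$.

It follows that the elements of $\mathcal S$ with $\|w-Q\|_\infty=r_0$, or with $\kappa\in\partial I$ and $w\ne Q$, form a compact set. By (13), $F\ge d+\delta$ on this set for some $\delta\in(0,1]$. This proves (c). ∎

Note that (14) holds in both cases, since it uses only (a).

## 5. Proof of Theorem 3

Fix $D$, $I$, $r_0$ and $\mathcal S$ as in Lemma 6. Since $D<N$, we have $p>2^*$ if $\alpha>2$.

### 5.1. Coordinates

Put $n=N-d$, and first suppose $n\ge2$. Write
$$x=(\rho e^{i\vartheta},y,z)\in\mathbb C\times\mathbb R^n\times\mathbb R^{d-2}.$$
Let $b_*=\sqrt{(n-1)/(N-D)}$. This lies in $(0,1)$ because $D<d+1$. Fix a compact interval $J\subset(0,1)$ with $b_*$ in its interior. For $\kappa\in I$, $b\in J$ and a large integer $m$, set
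$$a=\sqrt{1-b^2},\qquad\varepsilon=\frac{\kappa a}m,$$
$$\xi_1=\frac a\varepsilon\log\frac\rho a,\qquad \xi_2=\frac b\varepsilon\log\frac{|y|}b,\qquad \xi'=\frac z\varepsilon,\qquad\theta=m\vartheta.$$

If $n=1$, use instead $x=(\rho e^{i\vartheta},z)\in\mathbb C\times\mathbb R^{d-1}$, $a=1$ and $\xi=(\xi_1,\xi')$. The proof below then applies after deleting $y$, $b$, $\lambda_2$, $\Pi_2$ and $G$.

We identify functions on $\Sigma$ with functions on $\{\rho|y|\ne0\}$ that are radial in $y$ and $2\pi/m$-periodic in $\vartheta$. Then
$$\mathcal L_m:=-\varepsilon^2\Delta+V=-\frac{a^2}{\rho^2}\big(\partial_1^2+\kappa^2\partial_\theta^2\big)-\frac{b^2}{|y|^2}\Big(\partial_2^2+\frac{(n-2)\varepsilon}b\partial_2\Big)-\Delta_{\xi'}+V.$$
The coefficients converge locally uniformly on $\Sigma$ to those of $\mathcal L_\infty:=L_\kappa$. Lebesgue measure becomes
$$c_m(\rho/a)^2(|y|/b)^n\,d\xi\,d\theta,\qquad c_m\asymp\varepsilon^d,$$
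where $c_m$ is constant on $\Sigma$. All estimates below are uniform in $(\kappa,b)\in I\times J$.

### 5.2. A barrier

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Choose $\nu>4/(p-2)$ such that $\nu>N$ if $\alpha<2$, and $\frac{N-2}2<\nu<N-2$ if $\alpha>2$. The latter is possible because then $p>2^*$. Let $\Psi=2^{\nu/2}\langle x\rangle^{-\nu}$.

The manifold $\Gamma=\{\xi=0\}$ lies in the unit sphere. Fix a thin tube around it, of radius independent of $m$ and $b$. Let $h=\chi(\operatorname{dist}(x,\Gamma)^2)$, where $\chi$ is smooth, nondecreasing, equal to the identity near $0$, and such that $h$ is constant outside the tube. For a small fixed $\mu\in(0,\frac12]$, put
$$\psi_m=\Psi\exp\big(-\mu\sqrt{1+h/\varepsilon^2}\big),\qquad\psi_\infty=e^{-\mu\langle\xi\rangle}.$$
We claim that for some $c>0$, all large $m$, and $m=\infty$,
$$\mathcal L_m\psi_m\ge c\,\psi_m^{p/2}.\tag{15}$$

For $m=\infty$, this follows from $L_\kappa\psi_\infty\ge(1-\mu^2)\psi_\infty$. For finite $m$, inside the tube we have $\varepsilon^2|\Delta\psi_m|\le C(\mu+\varepsilon)\psi_m\le\frac12V\psi_m$, which suffices.

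Outside the tube, $\psi_m$ is a constant multiple of $\Psi$. We have $-\Delta\Psi\ge\nu(N-2-\nu)\langle x\rangle^{-2}\Psi$, and $V\ge\langle x\rangle^{-2}$ if $\alpha<2$. So in both ranges of $\alpha$,
$$\mathcal L_m\psi_m\ge c\varepsilon^2\langle x\rangle^{-2}\psi_m,\qquad\text{while}\qquad\psi_m^{p/2-1}\le Ce^{-c/\varepsilon}\langle x\rangle^{-2}.$$
This proves (15).

Also $\psi_m\le Ce^{-c|\xi|}$ in the tube, and $\psi_m\le e^{-c/\varepsilon}\Psi$ outside it. Our choice of $\nu$ gives $\Psi^{p/2}\in L^{2N/(N+2)}$ and $\Psi^{1+p/2}\in L^1$. Consequently
$$\psi_m\to\psi_\infty\ \text{uniformly on }\Sigma,\qquad \lim_{R\to\infty}\limsup_{m\to\infty}\frac1{c_m}\int_{|\xi|>R}\psi_m^{1+p/2}\,dx=0.\tag{16}$$

### 5.3. The fixed point problem

Let $X$ be the space of bounded continuous functions on $\Sigma$ that are even in $\theta$ and even in $\xi'$, with the uniform norm. Let $\mathcal K\subset X$ be the closed convex set of functions that are nonincreasing for $\theta\in[0,\pi]$. Let $\mathcal S'$ be the projection of $\mathcal S$ to $X$.

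By Lemma 6(b), we can fix $M$ with $w^{p-1}\le\frac14M\psi_\infty^{p/2}$ for all $w\in\mathcal S'$. For $\eta\in(0,\frac14]$, to be chosen shortly, let $\mathcal O$ be the set of $Z=(w,\lambda,b)\in\mathcal K\times\mathbb R^2\times\mathbb R$ with
$$\|w-Q\|_\infty<r_0,\qquad\operatorname{dist}(w,\mathcal S')<\eta,\qquad|\lambda|<\tfrac14,\qquad b\in\operatorname{int}J.$$
For $(\kappa,Z)\in I\times\overline{\mathcal O}$ and large $m\le\infty$, define
$$K_\lambda=1+\lambda_1\tanh\xi_1+\lambda_2\tanh\xi_2,\qquad f=K_\lambda\min\{w_+^{p-1},M\psi_m^{p/2}\},\qquad u=\mathcal L_m^{-1}f.$$
For finite $m$, $u$ is the Lax–Milgram solution in $H^1_\alpha$. For $m=\infty$, it is the unique bounded solution. In both cases it inherits the symmetries of $f$. By (15) and the weak maximum principle,
$$0\le u\le C_0\psi_m,\qquad C_0=2M/c.\tag{17}$$
Since $\mathcal S$ is compact and profiles satisfy $w(0,0)\ge1$, the function $f$ has a uniform positive lower bound near $(0,0)$. In particular $u\ne0$.

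By (16), we can choose $R_0$ such that $(C_0\psi_m)^{p-1}\le M\psi_m^{p/2}$ for $|\xi|\ge R_0$ and all large $m\le\infty$. Now fix $\eta$ so small that $w_+^{p-1}\le\frac12M\psi_\infty^{p/2}$ for $|\xi|\le R_0$ and $Z\in\overline{\mathcal O}$. With these choices, the truncation is inactive whenever $u=w$:
$$u=w\quad\Longrightarrow\quad\mathcal L_mu=K_\lambda u^{p-1}.\tag{18}$$

For finite $m$, with $E$ as in Lemma 4, put
$$F_m=\frac{\varepsilon^2}E\int|\nabla u|^2,\qquad G_m=n-\frac{\varepsilon^2}E\int|\nabla_yu|^2-(N-D)\frac{\int|y|^2|x|^{-2}Vu^2}{\int Vu^2}.$$
For $m=\infty$, with $E$ as in Section 4, put
$$F_\infty=F(\kappa,u),\qquad G_\infty=n-\frac1E\int_\Sigma(\partial_2u)^2-(N-D)b^2.$$
Finally, let $\Pi_i(w)=\int_{\mathbb T}\big(w(e_i,\theta)-w(-e_i,\theta)\big)d\theta$ for $i=1,2$, and define
$$T_m(\kappa,Z)=\big(u,\ \lambda+\Pi(w),\ b+G_m\big).$$

**Lemma 7.** *Let $m$ be large and finite. If $T_m(\kappa,Z)=Z$ and $F_m=D$, then $u$ is a positive finite-energy solution of $-\varepsilon^2\Delta u+Vu=u^{p-1}$.*

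*Proof.* For large $m$, $K_\lambda$ extends to a $C^1$ function on $\mathbb R^N$. By (17) and (18), $u$ is a finite-energy solution of $\mathcal L_mu=K_\lambda u^{p-1}$, classical and positive away from $0$. The condition $F_m=D$ is exactly (4).

Apply (3) with $x'=y$. By (4), its right side equals $EG_m=0$. Its left side is a positive multiple of $\lambda_2\int\operatorname{sech}^2(\xi_2)u^p$. Hence $\lambda_2=0$. Now apply (3) with $x'=x$. Its right side vanishes by (4), which gives $\lambda_1=0$. ∎

**Lemma 8.** *For large $m\le\infty$, the map $T_m:I\times\overline{\mathcal O}\to\mathcal K\times\mathbb R^3$ is continuous and compact, and $F_m$ is continuous. Moreover, $T_m\to T_\infty$ and $F_m\to F_\infty$ uniformly.*

*Proof.* *Invariance.* We have $f\in\mathcal K$. Hence $f(\xi,\theta_0-\theta)\ge f(\xi,\theta_0+\theta)$ for $\theta_0,\theta\in[0,\pi]$. The function $u(\xi,\theta_0-\theta)-u(\xi,\theta_0+\theta)$ vanishes at $\theta=0$ and $\theta=\pi$. By the weak maximum principle it is nonnegative in between. So $u\in\mathcal K$.

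*Compactness and continuity.* For $m=\infty$, these follow from (17), elliptic estimates and dominated convergence.

Fix a finite $m$. The functions $u$ decay uniformly at infinity and are equicontinuous away from $x=0$. They are also equicontinuous at $0$. If $\alpha<2$, this holds because $\Delta u$ is bounded in $L^\sigma_{\rm loc}$ for some $\sigma>N/2$. If $\alpha>2$, then $\mathcal L_m|x|^2\ge1$ near $0$, so $u\le C|x|^2$. Thus the functions $u$ form a precompact subset of $C_0(\mathbb R^N)$.

By dominated convergence, $f\in L^{2N/(N+2)}$ depends continuously on $(\kappa,Z)$. Hence so does $u$, both in $H^1_\alpha$ and in $C_0$. Finally, the coordinate change, viewed as a map into $\mathbb R^N\cup\{\infty\}$, depends continuously on $(\kappa,b)$ uniformly in $(\xi,\theta)$. This transfers both conclusions to $X$. The functions $F_m$ and $G_m$ are bounded and continuous.

*Convergence.* Take any sequence $(\kappa_m,Z_m)$ with $m\to\infty$. Let $f_m,u_m$ be the functions defining $T_m$ at these points, and let $\tilde f_m,\tilde u_m$ be those defining $T_\infty$. By (16), $f_m-\tilde f_m\to0$ uniformly. Along a subsequence, $\kappa_m\to\kappa$, $b_m\to b$, and $f_m\to f\ne0$ weakly-$*$ in $L^\infty(\Sigma)$.

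By interior estimates, $u_m$ and $\tilde u_m$ both converge in $C^1_{\rm loc}(\Sigma)$ to the unique bounded solution $u$ of $L_\kappa u=f$. By (16) and (17), the convergence is uniform, and
$$\frac1{c_m}\int\big(\varepsilon^2|\nabla u_m|^2+Vu_m^2\big)dx=\frac1{c_m}\int f_mu_m\,dx\longrightarrow\int_\Sigma fu=\int_\Sigma\big(|\nabla_\xi u|^2+\kappa^2u_\theta^2+u^2\big).$$
So no energy escapes to $|\xi|=\infty$. Each integral in $F_m$ and $G_m$, divided by $c_m$, therefore converges to its counterpart on $\Sigma$. The same argument applies to $\tilde u_m$ and gives the same limits. As the sequence was arbitrary, the lemma follows. ∎

### 5.4. The index of the limit map

We use the fixed point index for compact maps on closed convex sets, and the following fact [1, §11 and Lemma 13.1]. Let a compact linear operator preserve a closed cone and have no nonzero fixed point in it. Its index at $0$ in the cone is $0$ if it has an eigenvector in the cone with eigenvalue greater than $1$. Otherwise the index is $1$.

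**Lemma 9.** *Every fixed point of $T_\infty(\kappa,\cdot)$ in $\overline{\mathcal O}$ has the form $(w,0,b_*)$ with $(\kappa,w)\in\mathcal S$. Relative to $\mathcal K\times\mathbb R^3$, the fixed point $Z_*=(Q,0,b_*)$ has index $0$ for $\kappa=\kappa_1$ and index $\pm1$ for $\kappa=\kappa_2$.*

*Proof.* At a fixed point, multiply (18) by $\partial_iw$ and integrate. This gives $\lambda_i\int\operatorname{sech}^2(\xi_i)w^p=0$, so $\lambda=0$. Then $w$ solves (12) and is strictly radially decreasing about some point. Evenness in $\xi'$ and $\Pi(w)=0$ force this point to be $0$. So $(\kappa,w)\in\mathcal S$. By (13),
$$G_\infty=n-1-(N-D)b^2=(N-D)(b_*^2-b^2),$$
and hence $b=b_*$.

This formula for $G_\infty$ used only the first two fixed point equations. A linear homotopy therefore lets us replace $G_\infty$ by $(N-D)(b_*^2-b^2)$ without changing the fixed points. The variable $b$ then decouples and contributes a factor $\pm1$ to the index.

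The remaining map is Fréchet differentiable at $(Q,0)$. Indeed, on each compact subset of $\Sigma$ the truncation is inactive near $Q$. Outside that set, the increment of the truncated power at $Q+\phi$ is at most $C(Q+|\phi|)^{p-2}|\phi|$, and $Q$ is small. The derivative is the compact operator
$$\mathcal A(\phi,\lambda)=\Big(L_\kappa^{-1}\Big[(p-1)Q^{p-2}\phi+\sum_i\lambda_i\tanh(\xi_i)\,Q^{p-1}\Big],\ \lambda+\Pi(\phi)\Big).$$

Split $X=X_0\oplus X_1$ into $\theta$-independent functions and functions of zero $\theta$-mean. Then $\mathcal K=X_0\oplus\mathcal K_1$, where $\mathcal K_1=\mathcal K\cap X_1$ is a closed cone. In particular $\mathcal K-Q=\mathcal K$. The operator $\mathcal A$ is the product of an operator $\mathcal A_0$ on $X_0\times\mathbb R^2$ and the operator $\mathcal A_1=L_\kappa^{-1}(p-1)Q^{p-2}$ on $X_1$. The latter preserves $\mathcal K_1$.

Suppose $\mathcal A_0(\phi,\lambda)=(\phi,\lambda)$. Testing with $\partial_iQ$ gives $\lambda=0$. Then $\phi\in\ker L_+$, and evenness together with $\Pi(\phi)=0$ gives $\phi=0$. So $\mathcal A_0$ has index $\pm1$.

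By (14), $\mathrm{Id}-\mathcal A_1$ is injective for $\kappa\in\partial I$. Thus $\mathrm{Id}-\mathcal A$ is invertible. By linear homotopy and the product formula, the index of $Z_*$ is, up to sign, the index of $\mathcal A_1$ in $\mathcal K_1$.

For $\kappa=\kappa_2>\kappa_*$, the quadratic form of $L_+-\kappa^2\partial_\theta^2$ is positive definite on functions of zero $\theta$-mean. So $\mathcal A_1$ has no eigenvalue $\ge1$, and its index is $1$.

For $\kappa=\kappa_1<\kappa_*$, the quotient
$$\frac{(p-1)\int Q^{p-2}\phi^2}{\int\big(|\nabla\phi|^2+(1+\kappa^2)\phi^2\big)},\qquad\phi\in H^1(\mathbb R^d)\setminus\{0\},$$
has maximum greater than $1$, attained at a positive radial $\phi$. Then $\phi(\xi)\cos\theta\in\mathcal K_1$ is an eigenvector of $\mathcal A_1$ with eigenvalue greater than $1$. The index is $0$. ∎

### 5.5. Conclusion

Consider any sequence of fixed points of $T_m$ with $m\to\infty$ and $F_m\le D$. By Lemma 8, a subsequence converges to a fixed point of $T_\infty$ with $F_\infty\le D$. By Lemmas 9 and 6(c), the limit lies in $\mathcal O$, and it equals $Z_*$ if the limiting $\kappa$ lies in $\partial I$.

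Fix a small relative ball $\mathcal B\subset\mathcal O$ about $Z_*$ on whose closure $F_\infty<(d+D)/2$ for $\kappa\in\partial I$. By the preceding paragraph and Lemmas 8 and 9, the following hold for all large $m$:

1. For $\kappa\in I$, no fixed point of $T_m$ with $F_m\le D$ lies on $\partial\mathcal O$.
2. For $\kappa\in\partial I$, all fixed points with $F_m\le D$ lie in $\mathcal B$, and $F_m<D$ on $\mathcal B$.
3. The index of $T_m(\kappa,\cdot)$ on $\mathcal B$ is $0$ at $\kappa_1$ and $\pm1$ at $\kappa_2$.

Suppose that no fixed point of $T_m$ has $F_m=D$. By 1, the relatively open set
$$\{(\kappa,Z)\in I\times\mathcal O:\ F_m(\kappa,Z)<D\}$$
has no fixed point on its boundary. By general homotopy invariance, its slices at $\kappa_1$ and $\kappa_2$ have the same index. This contradicts 2 and 3.

So for every large $m$ there is a fixed point with $F_m=D$. Lemma 7 gives a positive finite-energy solution $u_m$ of $-\varepsilon^2\Delta u+Vu=u^{p-1}$, with $\varepsilon\asymp1/m$.

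Every subsequential limit of $u_m$ on $\Sigma$ is a profile with $F=D>d$. By (13), it depends on $\theta$. Hence $u_m$ is nonradial for large $m$. The energy convergence in Lemma 8 gives $\int u_m^p\,dx\asymp\varepsilon^d$.

Finally, let $U_m$ be the rescaling (2) of $u_m$. It solves (1), and $R\asymp\varepsilon^{-2/(2-\alpha)}$. Therefore
$$\int U_m^p\asymp R^{N-\alpha q/2}\,\varepsilon^d\asymp\varepsilon^{d-D}\asymp m^{D-d}.$$
This proves Theorem 3. ∎

## References

1. H. Amann, *Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces*, SIAM Rev. 18 (1976).
2. M. Badiale, M. Guida, S. Rolando, *A nonexistence result for a nonlinear elliptic equation with singular and decaying potential*, Commun. Contemp. Math. 17 (2015); arXiv:1303.2146.
3. M. Badiale, S. Rolando, *A note on nonlinear elliptic problems with singular potentials*, Rend. Lincei Mat. Appl. 17 (2006).
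4. J. Busca, P. Felmer, *Qualitative properties of some bounded positive solutions to scalar field equations*, Calc. Var. PDE 13 (2001).
5. F. Catrina, *Nonexistence of positive radial solutions for a problem with singular potential*, Adv. Nonlinear Anal. 3 (2014).
6. S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007).
7. M. Conti, S. Crotti, D. Pardo, *On the existence of positive solutions for a class of singular elliptic equations*, Adv. Differential Equations 3 (1998).
8. C. Cowan, A. Moameni, *On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions*, arXiv:2206.12752.
9. E. N. Dancer, *New solutions of equations on $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa 30 (2001).
10. M. del Pino, P. Felmer, *Local mountain passes for semilinear elliptic problems in unbounded domains*, Calc. Var. PDE 4 (1996).
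11. A. Farina, *On the classification of solutions of the Lane–Emden equation on unbounded domains of $\mathbb R^N$*, J. Math. Pures Appl. 87 (2007).
12. B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981).
13. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
14. S. Peng, C. Wang, S. Yan, *Construction of solutions via local Pohozaev identities*, J. Funct. Anal. 274 (2018).
15. P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
16. S. Rolando, *Multiple nonradial solutions for a nonlinear elliptic problem with singular and decaying radial potential*, arXiv:1708.01228; and *Multiple nonradial solutions for a nonlinear elliptic radial problem: an improved result*, arXiv:1810.09372.
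17. J. Su, Z.-Q. Wang, M. Willem, *Weighted Sobolev embedding with unbounded and decaying radial potentials*, J. Differential Equations 238 (2007).
18. S. Terracini, *On positive entire solutions to a class of equations with a singular coefficient and critical exponent*, Adv. Differential Equations 1 (1996).
19. J. Wei, S. Yan, *Infinitely many positive solutions for the nonlinear Schrödinger equations in $\mathbb R^N$*, Calc. Var. PDE 37 (2010); arXiv:0804.4031.
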